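\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Finite symmetries in multi-Higgs-doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group imposed on the scalar potential of the $N$-Higgs-doublet model (NHDM) often brings with it an accidental continuous symmetry.
The groups which avoid this have been fully known only for $N\le 3$.
Here we solve the problem for four doublets.
A finite group of Higgs-family transformations can be imposed without a continuous symmetry if and only if it lies, up to a basis change, in one of ten explicit groups, of orders $192$, $168$, $160$, $120$, $120$, $96$, $64$, $64$, $48$ and $8$.
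A character formula decides which of their subgroups are full symmetry groups of a potential.
We then prove that for every $N\ne3$ a finite symmetry group, abelian or not, has order at most $2^{N-1}N!$, and that only the signed permutations of the doublets reach this bound.
\end{abstract}

\section{Introduction}

The scalar potential of a model with $N$ Higgs doublets has of order $N^4$ free parameters.
Their number is usually reduced by a global symmetry, and a finite one is preferred, because a spontaneously broken continuous symmetry leaves massless scalars.
A renormalizable potential has only quadratic and quartic terms, however.
It therefore often happens that all potentials invariant under a chosen finite group are invariant under a continuous group as well.
A basic question about the scalar sector is which finite groups escape this.

\subsection{Realizable symmetries}

Following Ivanov, Keus and Vdovin \cite{IKV}, a group is called {\em realizable} if it is the full Higgs-family symmetry group of some potential.
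We call a finite group {\em admissible} if it is contained in a finite realizable group.
The admissible groups are thus the ones that can be imposed without forcing a continuous symmetry.

\subsection{Multi-Higgs-doublet models}

Groups of phase rotations were treated for all $N$ in \cite{IKV}, where their order was shown to be at most $2^{N-1}$.
That paper posed the classification of all symmetry groups as the long-term goal and pointed to the lack of a realizability criterion.
Ivanov and Vdovin \cite{IV} classified the finite groups of the 3HDM; the largest is $\Sigma(36)=(\Z_3\times\Z_3)\rtimes\Z_4$.
For the 4HDM, Shao, Ivanov and Korhonen \cite{SI,SIK} constructed many non-abelian groups as extensions built on a normal group of phase rotations.
They stress that this method cannot give the complete list, since it misses groups such as $A_5$, and that their checks for accidental symmetries are not proofs.
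For general $N$ we know of no sharp bound that covers non-abelian groups.

We prove two main results.
Theorem~\ref{thm4} determines all admissible groups of the 4HDM, together with their action on the doublets, and characterizes the realizable ones among them.
Theorem~\ref{thmN} determines the largest finite symmetry group for every $N$.

Several ideas come from other fields.
Cutting a linear group into primitive blocks is the method of Collins \cite{Collins}.
Esser and Li \cite{EL} and Yang, Yu and Zhu \cite{YYZ} used it to find the most symmetric smooth hypersurfaces, and our first estimate in Section~\ref{secN} is modelled on the ``canonical bound'' of \cite{YYZ}.
That estimate is too weak here, and Theorem~\ref{thmlocal} supplies what is missing.
Finite groups with the same quartic invariants as a classical group were studied in \cite{GT,BNRT}.
The analogous classification for four real fields is in \cite{TMTB}.

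The paper is organized as follows.
Section~\ref{secV} fixes the notation and gives the realizability criterion.
Section~\ref{secstrategy} describes the strategy.
Section~\ref{sec4} treats the 4HDM and Section~\ref{secN} treats general $N$.
We conclude in Section~\ref{secconcl}.
The Appendix contains the facts about primitive groups and the proof of Theorem~\ref{thmlocal}.

\section{Scalar sector of the $N$-Higgs doublet model}\label{secV}

\subsection{NHDM potential}

With $\rho_{ab}=\phi_a^\dagger\phi_b$, the potential is
\begin{equation}
V=Y_{ab}\,\rho_{ab}+Z_{abcd}\,\rho_{ab}\rho_{cd}\,,\qquad Z_{abcd}=Z_{cdab}\,.
\end{equation}
Higgs-family transformations act on the space $\C^N$ of doublets, with basis $e_1,\dots,e_N$.
Overall phases act trivially, so the symmetry group $G_V$ is a closed subgroup of $PSU(N)$.
We write elements as unitary matrices up to a phase, and $\hat G$ is the full preimage of $G$ in $U(N)$.
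The dihedral group $D_n$ has order $2n$, the quaternion group is $Q_8$, and $Sp(d)\subset SU(d)$ is the compact symplectic group.

The quartic part can be read in two ways.
It is a hermitian operator on $\C^N\otimes\C^N$ commuting with the exchange of factors, that is, a pair of operators on $S^2\C^N$ and $\Lambda^2\C^N$.
It is also a real quadratic form on the hermitian matrices, $\mathbb{R}\oplus\su(N)$, and $G_V$ preserves each eigenspace of this form.

A transformation that preserves all $G$-invariant quartic terms also preserves all $G$-invariant quadratic terms, as one sees by multiplying them by $\tr\rho$.
Adding a large multiple of $(\tr\rho)^2$ makes $V$ bounded from below without changing $G_V$, so we ignore stability.

\subsection{Phase rotations}

The {\em charge} of a monomial is the vector $\mu\in\Z^N$ that describes its behaviour under phase rotations.
Let $\epsilon_a$ be the unit vectors.
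Up to sign, the non-zero charges are
\begin{equation}
\alpha_{ab}=\epsilon_a-\epsilon_b,\quad \beta_{ab}=2\alpha_{ab},\quad
\gamma_{a|bc}=2\epsilon_a-\epsilon_b-\epsilon_c,\quad
\delta_{ab|cd}=\epsilon_a+\epsilon_b-\epsilon_c-\epsilon_d,
\end{equation}
with distinct indices.
The last three belong to $\rho_{ab}^2$, to $\rho_{ab}\rho_{ac}$, and to $\rho_{ac}\rho_{bd}$ and $\rho_{ad}\rho_{bc}$.
The phase rotations preserving $V$ form a finite group exactly when the charges of $V$ span the hyperplane $\sum\mu_a=0$.
In that case we say that the charges {\em span}.

The next lemma is the bound of \cite{IKV}, applied to blocks of doublets.

\begin{lemma}\label{lemdiag}
Let $G_V$ be finite and let $\C^N=W_1\oplus\dots\oplus W_r$ be an orthogonal decomposition.
At most $2^{r-1}$ elements of $G_V$ act as a scalar on every $W_i$.
\end{lemma}
\begin{proof}
Consider charges with respect to the $r$ block phases, and fix the last phase.
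By finiteness, $V$ has $r-1$ independent charges, and the absolute value of their determinant bounds the number of elements.
Each charge is a sum of at most two vectors $\epsilon_i-\epsilon_j$.
The determinant is therefore a sum of at most $2^{r-1}$ minors of the incidence matrix of a directed graph.
Each such minor is $0$ or $\pm1$.
\end{proof}

A matrix is {\em monomial} if it is a permutation matrix times a diagonal one.

\begin{lemma}\label{lemmon}
Let $U$ be a real combination of monomials of types $\beta,\gamma,\delta$ whose charges span.
The monomial matrices preserving $U$ form a finite realizable group.
\end{lemma}
\begin{proof}
The form $U$ involves only off-diagonal entries of $\rho$.
For large $t$ the diagonal matrices are thus an eigenspace of $U+t\sum_a\rho_{aa}^2$, and every symmetry of this potential is monomial.
\end{proof}

\subsection{Realizable symmetry groups}

By the character formulas for $S^2$ and $\Lambda^2$, a finite group $G$ has
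\begin{equation}
n(G)=\frac1{2|G|}\sum_{g\in G}\left(|\tr g|^4+|\tr g^2|^2\right)
\end{equation}
independent invariant quartic terms.
The following is a version of the chain criterion for isotropy groups \cite{IG}.

\begin{proposition}\label{propcrit}
Let $M$ be a finite realizable group.
A subgroup $G\le M$ is realizable if and only if $n(G')<n(G)$ for all $G'$ with $G<G'\le M$.
\end{proposition}
\begin{proof}
If $n(G')=n(G)$, every $G$-invariant potential is $G'$-invariant, so $G$ is not realizable.

Conversely, let $M=G_V$, and let $\mathcal Q$ be the space of quartic terms.
The space of potentials is $\mathbb R\oplus\su(N)\oplus\mathcal Q$.
Since $M$ is finite, the tangent space to the $PSU(N)$-orbit of $V$ is the $M$-module $\su(N)$.
The normal space is therefore $S\simeq\mathbb R\oplus\mathcal Q$.
By the slice theorem, for small $s\in S$ the symmetry group of $V+s$ is the stabilizer of $s$ in $M$.
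The hypothesis says that the finitely many fixed spaces $S^{G'}$ are proper subspaces of $S^G$.
Any small $s\in S^G$ outside their union realizes $G$.
\end{proof}

\section{Finding non-abelian groups}\label{secstrategy}

\subsection{Heuristic explanations}

Any finite group permutes certain blocks of doublets and acts inside each block in a way that cannot be decomposed further.
Quartic terms cannot tell a large group of this last kind from a continuous one.
Such a group can survive only if its action on one block is tied to its action on another, and each tie reduces the total order.
One therefore expects most symmetry groups, and the largest ones, to be monomial.
We now make this precise.

\subsection{Blocks and primitive groups}

A linear group is {\em primitive} if the space is not a direct sum of two or more non-zero subspaces permuted by the group.
Every irreducible representation is induced from a primitive one.
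For any finite $G\subset PSU(N)$ there is thus an orthogonal decomposition
\begin{equation}
\C^N=W_1\oplus\dots\oplus W_r\,,\qquad d_i=\dim W_i\,,
\end{equation}
into {\em blocks} permuted by $G$, such that the stabilizer of $W_i$ induces a primitive group $H_i\subset PSU(d_i)$.
We use the following groups:
\begin{itemize}
\item $B\le G$ consists of the elements that map each block to itself;
\item $A\le B$ consists of those that are scalar on each block, so that $C=B/A$ is a subgroup of $H_1\times\dots\times H_r$;
\item $C_i$ is the projection of $C$ to $H_i$;
\item $L_i=C\cap H_i$ is the part of $C$ that is trivial in all other factors.
\end{itemize}
Both $C_i$ and $L_i$ are normal in $H_i$.
If $r=1$, then $L_1=C_1=H_1=G$.

Put
\begin{equation}
T(d)=2^{d-1}\,d!\,.
\end{equation}
Table~\ref{tabprim} in the Appendix contains every primitive subgroup of $PSU(d)$, $d\ge2$, of order at least $T(d)$, except $\Sigma(36)$.
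In particular it contains all the other primitive groups with $d=2,3$.
Every group in the table is non-abelian.

\begin{theorem}\label{thmlocal}
If $G$ is admissible and $H_i$ appears in Table~\ref{tabprim}, then $L_i$ commutes with $C_i$.
In particular, no group in Table~\ref{tabprim} is itself admissible.
\end{theorem}

\section{Finite symmetries of the 4HDM}\label{sec4}

\subsection{The ten groups}

For a hermitian matrix $c$ with zero diagonal, let $U_c=\sum_{a,b}c_{ab}\rho_{ab}^2$.
Phase rotations change the phases of the $c_{ab}$ but preserve their product along any oriented cycle, which we call the {\em flux}.
Let also
\begin{equation}
U_\pm=\rho_{12}^2+\rho_{34}^2+\rho_{13}\rho_{24}\pm\rho_{14}\rho_{23}+h.c.
\end{equation}
Put $E_+=\langle i\sigma_3,\sigma_1\rangle\simeq D_4$ and $E_-=\langle i\sigma_3,i\sigma_2\rangle\simeq Q_8$.
The monomial stabilizer of $U_\pm$ is generated by independent copies of $E_\pm$ on $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$, together with the exchange of the two planes.
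Indeed, this group preserves $U_\pm$ and has order $64$, while at most $8$ phase rotations and $8$ permutations are available.

\begin{table}[ht]
\centering
\begin{tabular}{llrp{7.6cm}}
 & group & order & action on the doublets\\\hline
$M_1$ & $\Z_2^3\rtimes S_4$ & 192 & signed permutation matrices\\
$M_2$ & $PSL(2,7)$ & 168 & irreducible $\mathbf 4$ of $SL(2,7)$\\
$M_3$ & $\Z_2^4\rtimes D_5$ & 160 & primitive extension of the two-qubit Pauli group\\
$M_4$ & $S_5$ & 120 & standard real $\mathbf 4$\\
$M_5$ & $S_5$ & 120 & extension of the spin-$3/2$ action of $A_5$\\
$M_6$ & $\Z_2^3\,.\,A_4$ & 96 & monomial stabilizer of $U_c$, with\newline $c_{12}=c_{13}=c_{14}=c_{23}=c_{34}=c_{42}=i$\\
$M_7$ & $\Z_2^3\,.\,D_4$ & 64 & monomial stabilizer of $U_c$, with\newline $c_{12}=c_{23}=c_{34}=-c_{41}=1$, $c_{13}=c_{24}=0$\\
$M_8$ & $(Q_8\wr\Z_2)/\Z_2$ & 64 & monomial stabilizer of $U_-$\\
$M_9$ & $S_4\times\Z_2$ & 48 & on $\C^2\otimes\C^2$, see the text\\
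$M_{10}$ & $\Z_8$ & 8 & generated by $\diag(1,-1,i,e^{i\pi/4})$
\end{tabular}
\caption{The maximal finite symmetry groups of the 4HDM.}\label{tab4}
\end{table}

To define $M_9$, let $SO(3)\times SO(3)$ act on $\C^2\otimes\C^2$.
Take unit vectors $n_1,n_2,n_3$ in the $xy$-plane at angles of $120^\circ$, and let $D_6$ be the group of rotations permuting the three axes $\mathbb Rn_a$.
Then $M_9$ consists of the pairs $(h,k)$, with $h$ in the octahedral group $S_4$ and $k\in D_6$, such that $h$ permutes the coordinate axes in the same way as $k$ permutes the axes $\mathbb Rn_a$.

\begin{theorem}\label{thm4}
A finite subgroup of $PSU(4)$ is admissible if and only if it is conjugate to a subgroup of one of the groups $M_1,\dots,M_{10}$ of Table~\ref{tab4}.
Each $M_j$ is realizable, and none is conjugate to a subgroup of another.
A subgroup $G\le M_j$ is realizable if and only if $n(G')<n(G)$ whenever $G<G'\le M_j$.
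\end{theorem}

The groups $M_1$ and $M_{10}$, and many subgroups of the monomial $M_j$, are known from \cite{IKV,SI,SIK}.
The groups $M_2,\dots,M_5$ and $M_9$ lie outside the scope of the method used there.
The proof occupies the rest of this Section.

\subsection{The ten groups are admissible}

Lemma~\ref{lemmon} applies to $M_6$, $M_7$ and $M_8$.
It applies to $M_1$ with $U=\sum_{a\ne b}\rho_{ab}^2$, and to $M_{10}$ with $U=\rho_{12}^2+\rho_{31}\rho_{32}+\rho_{41}\rho_{43}+h.c.$

The groups $M_2,\dots,M_5$ are primitive.
Under them $\su(4)$ splits into real irreducible summands as
\[
7+8\,,\qquad 5+5+5\,,\qquad 4+5+6\,,\qquad 4+5+6\,.
\]
Take a quadratic form having these summands as distinct eigenspaces.
Let $\Gamma\subset SU(4)$ be the identity component of its symmetry group, and suppose $\Gamma\neq1$.
Since a primitive group normalizes $\Gamma$, the action of $\Gamma$ on $\C^4$ is isotypic, and $\Gamma$ is semisimple.
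Hence $\Gamma$ is $SU(4)$, $Sp(4)$ or $SO(4)$, or it has dimension three.
The first three have an irreducible summand of dimension at least $9$ in $\su(4)$, which fits in no eigenspace.
In the last case the Lie algebra of $\Gamma$ would be an $M_j$-invariant subspace of dimension three, and there is none.
So $\Gamma=1$.

For $M_9$, take a form among whose eigenspaces are the three invariant subspaces
\[
\langle\sigma_a\otimes1\rangle_{a=1,2,3}\,,\qquad \langle1\otimes\sigma_3\rangle\,,\qquad \langle\sigma_a\otimes(n_a\cdot\sigma)\rangle_{a=1,2,3}\,.
\]
A generator preserving the first two is an infinitesimal rotation $\xi$ of the first factor plus a rotation $\theta$ about the $z$-axis of the second.
Write $\hat x_a$ for the coordinate vectors and identify $\sigma_a\otimes(n_a\cdot\sigma)$ with $\hat x_a\otimes n_a$.
Its variation is $(\xi\times\hat x_a)\otimes n_a+\theta\,\hat x_a\otimes(\hat x_3\times n_a)$.
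The $n_a$ are pairwise non-parallel, so this stays in the third subspace for all $a$ only if $\xi=0$ and $\theta=0$.

\subsection{Groups with a block of dimension greater than one}

From now on $G$ is admissible, and we show that it is conjugate into some $M_j$.
We go through the block dimensions.

{\bf Type $(4)$.}
By Theorem~\ref{thmlocal}, $G$ is one of the seven primitive groups missing from Table~\ref{tabprim}.
All of them lie in $M_2,\dots,M_5$; see Lemma~\ref{lemlist}.

{\bf Type $(3,1)$.}
Here $L_1=C_1=H_1$, so Theorem~\ref{thmlocal} forces $H_1=\Sigma(36)$.
Lifts of two generators of $\Z_3\times\Z_3$ have commutator $\diag(\omega,\omega,\omega,1)$, where $\omega^3=1\neq\omega$.
This contradicts Lemma~\ref{lemdiag}.

{\bf Type $(2,1,1)$.}
The group $L_1=C_1$ has index at most two in $H_1$, which is $A_4$, $S_4$ or $A_5$.
It is therefore non-abelian, contrary to Theorem~\ref{thmlocal}.

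{\bf Type $(2,2)$.}
Here $C_i=H_i$ has trivial centre, so $L_1=L_2=1$.
Thus $C$ is the graph of an isomorphism $H_1\to H_2$.

If $H_1=A_5$, then $\hat G$ contains $SL(2,5)$ acting as $\mathbf2\oplus\mathbf2$ or as $\mathbf2\oplus\mathbf2'$.
The products $\mathbf 2\otimes\mathbf2=\mathbf1+\mathbf3$, $\mathbf2'\otimes\mathbf2'=\mathbf1+\mathbf3'$ and $\mathbf2\otimes\mathbf2'=\mathbf4$ show that its quartic invariants are those of $SU(2)$ or of $SU(2)\times SU(2)$.
This is impossible.

If $H_1$ is $A_4$ or $S_4$, the isomorphism is induced by a unitary map $W_1\to W_2$.
We can then write $\C^4=\C^2\otimes\C^2$, with $B$ diagonal on the second factor.
The derived group of the preimage of $A_4$ in $\hat B$ is $Q_8\otimes1$, and it is normal in $\hat G$.
Hence $G\subset S_4\times O(2)\subset SO(3)\times SO(3)$, where $O(2)$ is the stabilizer of the $z$-axis.
Moreover, $G$ contains the Klein group $\Z_2^2\times1$, and $G\cap(1\times SO(2))=A$ has order at most two.

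It follows that $B$ contains a pair $(h,k)$ with $h$ of order three and $k\in SO(2)$, $k^3=1$.
The group $G$ cannot contain $A_4\times1$, because $SL(2,3)\otimes1$ has the same quartic invariants as $SU(2)\otimes1$.
So $k\ne1$.
For the same reason, an element $(h',k')\in G$ inverts $h$ modulo $\Z_2^2$ exactly when it inverts $k$.
In other words, $h'$ is odd exactly when $k'\notin SO(2)$.
Thus $B$ is generated by $\Z_2^2\times1$, $A$ and $(h,k)$, and $G$ is generated by $B$ and at most one pair with $h'$ odd and $k'\notin SO(2)$.
Conjugating the second factor by $O(2)$, we can fix the sense of $k$ and the axis of $k'$.
This puts $G$ inside $M_9$.

\subsection{Monomial groups}

Now let all elements of $G$ be monomial, $g\,e_a=g_a\,e_{\pi(a)}$.
We say that $g$ {\em lies over} the permutation $\pi$.
The diagonal subgroup $A$ has order at most $8$, and $K=G/A$ is a subgroup of $S_4$.
Among the bases in which $G$ is monomial, we choose one with the largest $|A|$.
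We write $R_a$ for the sign flip of $\phi_a$.

Call a charge of type $\beta$, $\gamma$ or $\delta$ {\em allowed} if it occurs in some $G$-invariant potential.
Allowed charges are neutral under $A$ and are permuted by $K$.

\begin{lemma}\label{lemallowed}
The charge $\beta_{ab}$ is allowed if and only if $g_a^2=g_b^2$ for all $g\in G$ fixing the indices $a$ and $b$.
The charge $\gamma_{a|bc}$ is allowed if and only if $g_a^2=g_bg_c$ for all $g\in G$ fixing $a$ and the pair $\{b,c\}$.
The allowed charges span.
\end{lemma}
\begin{proof}
Each of the two charges belongs to a single monomial.
The stated condition says that this monomial is invariant under the stabilizer of the charge, and this is clearly necessary.
If it holds, the monomial occurs in the real or the imaginary part of its $G$-average.

The charges of a potential with finite symmetry group span, so it remains to show that $\alpha_{ab}$ can be replaced by $\beta_{ab}$.
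An element fixing $a$ and $b$ acts on the monomials of charge $\alpha_{ab}$ as $(g_a/g_b)^{\pm1}$ times a permutation of order at most two.
If some combination of them is invariant, then $g_a^2=g_b^2$.
\end{proof}

The terms of an invariant potential whose charges form one $K$-orbit are invariant by themselves and can be rescaled.
So for any $K$-invariant set of allowed charges there is an invariant potential with just these charges and with coefficients of modulus one.
For $\delta_{ab|cd}$ we keep one of the combinations $\rho_{ac}\rho_{bd}\pm\rho_{ad}\rho_{bc}$; these act on $S^2$ and on $\Lambda^2$ and do not mix.
If the charges are independent, a rephasing of the doublets makes all coefficients equal to one.

There are three cases.

\subsubsection*{Case 1: $A$ consists of sign flips}

This case does not use the maximality of $|A|$, so it can be applied in any basis.

{\em The graph of allowed $\beta_{ab}$ is connected.}
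If $\beta_{ab}$ is not allowed, some $g$ over the transposition $(cd)$ of the other two indices has $g_a^2\neq g_b^2$.
Then $g^2\in A$ is $R_a$ or $R_b$.
Suppose the graph is disconnected.
If no edge joins $\{1,2\}$ to $\{3,4\}$, then $K$ contains four transpositions generating $S_4$, and there are no edges at all.
So we may assume that the vertex $4$ is isolated, and then $K$ contains $S_3$.
Take $g$ over $(12)$ with $g^2=R_3$ or $R_4$.

If $g^2=R_3$, then $A$ contains all sign flips, and only charges of type $\beta$ are allowed.
If $g^2=R_4$, then every allowed charge has even $\mu_4$.
Also $g_4^2=-g_1g_2$, so $\gamma_{4|12}$ and its images under $S_3$ are not allowed.
In both situations all allowed charges have $\mu_4=0$, contrary to Lemma~\ref{lemallowed}.

{\em Conclusion.}
Choose a minimal connected $K$-invariant subgraph.
It is a tree, a square, or the complete graph with $K\supseteq A_4$.
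Indeed, the two other connected graphs have an invariant edge that can be removed, and if $K\not\supseteq A_4$ one can remove an invariant matching or triangle from the complete graph.
Then $G$ preserves some $U_c$ with $|c_{ab}|=1$ on this subgraph and $c_{ab}=0$ elsewhere.

If after rephasing $c_{\pi(a)\pi(b)}=c_{ab}$ for all $\pi\in K$, then $g_a^2=g_b^2$ along all edges, and $G\le M_1$.
\begin{itemize}
\item For a tree we can make all $c_{ab}$ equal to one, so $G\le M_1$.
\item For a square, suppose first that $K$ contains only rotations.
Spreading the flux evenly over the four edges gives $G\le M_1$.
A reflection conjugates the flux, so in the presence of one the flux is $\pm1$.
Flux $1$ gives $G\le M_1$ and flux $-1$ gives $G\le M_7$.
\item For the complete graph, the four coherently oriented faces of the tetrahedron have the same flux $f$, and $f^4=1$.
Replacing $c$ by $-c$ if necessary, we have $f=1$ or $f=i$.
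The fluxes determine $c$ up to rephasing, so $G\le M_1$ or $G\le M_6$.
\end{itemize}

\subsubsection*{Case 2: $A$ has exponent four}

The squares of elements of $A$ form a group $\{1,s\}$, and $K$ fixes $s$.
We shall use the basis
\begin{equation}\label{realbasis}
(e_1+e_2)/\sqrt2\,,\qquad i(e_1-e_2)/\sqrt2
\end{equation}
of a plane, in which $E_+$ consists of signed permutation matrices and $\sigma_1$ is diagonal.

{\em (a) $s=R_4$.}
Allowed charges have even $\mu_4$.
An element $x\in A$ of order four has $x_a^2=-x_4^2$ for $a\le3$.
So no $\beta_{a4}$ is allowed, and some $\gamma_{4|ab}$ must be.
For such a pair $x_a=-x_b$, so these pairs form a single edge or a path on $\{1,2,3\}$.

Suppose $K$ fixes none of these pairs.
Then we may take them to be $\{1,2\}$ and $\{2,3\}$, with $K=\langle(13)\rangle$.
Now $A$ is scalar on $\langle e_1,e_3\rangle$, so $\hat G$ is abelian.
It can be diagonalized, contrary to the maximality of $|A|$.

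We may thus assume that $\gamma_{4|12}$ is allowed and $K\le\langle(12)\rangle$.
Normalize all elements by $g_4=1$, so that $g_1g_2=1$.
Elements of $A$ of order four act on $\langle e_1,e_2\rangle$ as $\pm i\sigma_3$, and the other elements of $A$ are sign flips acting there as $\pm1$.
If $g$ lies over $(12)$, then $g^2=\diag(1,1,g_3^2,1)\in A$, so $g_3^2=\pm1$.
Multiplying by $x$ if necessary, we get $g_3^2=1$, and after rephasing $g$ acts on the plane as $\sigma_1$.
In the basis (\ref{realbasis}) the group $G$ is monomial and its diagonal elements are sign flips.
Case 1 applies.

{\em (b) $s=\diag(1,1,-1,-1)$.}
Now $K$ preserves the partition $12|34$, and the only charges that can be allowed are
\[
\beta_{12},\ \beta_{34},\ \delta_{13|24},\ \delta_{14|23};\qquad
\delta_{12|34},\ \gamma_{1|34},\ \gamma_{2|34},\ \gamma_{3|12},\ \gamma_{4|12}\,.
\]
The first four have $\mu_1+\mu_2=0$, so one of the last five is allowed.

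We claim that $\beta_{12}$ is allowed, and by symmetry so is $\beta_{34}$.
Otherwise some $g$ over $(34)$ has $g_1^2\ne g_2^2$.
The element $g^2\in A$ then excludes $\delta_{13|24}$ and $\delta_{14|23}$.
Some allowed charge has $\mu_1\neq\mu_2$, so we may assume that $\gamma_{1|34}$ is allowed.
Then $g^2$ changes only the phase of $\phi_2$.
This excludes $\delta_{12|34}$, $\gamma_{3|12}$ and $\gamma_{4|12}$, while $g$ itself excludes $\gamma_{2|34}$.
All allowed charges would have $\mu_2=0$, which proves the claim.

If $\delta_{12|34}$ is allowed, then after rephasing $G$ preserves $U_+$ or $U_-$.
In the first case $G\le M_1$, by using (\ref{realbasis}) in both planes.
In the second case $G\le M_8$.

Otherwise we may assume that $\gamma_{1|34}$ is allowed.
Since $\beta_{12}$ is allowed, Lemma~\ref{lemallowed} shows that $\gamma_{2|34}$ is allowed too.
If $K$ does not exchange the planes, then after rephasing $G$ preserves $\rho_{13}\rho_{14}+\rho_{23}\rho_{24}+\rho_{34}^2+h.c.$
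It then acts by signed permutations on the first plane and through $E_+$ on the second, so it is conjugate into $M_1$.

If $K$ exchanges the planes, all four charges $\gamma$ in the list are allowed.
The only relation among them is that their sum vanishes.
After rephasing, $G$ therefore preserves
\[
\lambda\,(\rho_{13}\rho_{14}+\rho_{23}\rho_{24}+\rho_{31}\rho_{32}+\rho_{41}\rho_{42})+h.c.
\]
The monomial stabilizer of this term has order $32$.
It is generated by $\diag(1,-1,i,-i)$ and the permutation matrices of $D_4=\langle(12),(13)(24)\rangle$.
In the basis proportional to $e_1\pm e_2$, $e_3\pm e_4$ it is again monomial, and its diagonal elements are the eight sign flips.
Case 1 applies.

\subsubsection*{Case 3: $A$ is cyclic of order $n=3,5,6,7$ or $8$}

Write a generator as $t=\diag(e^{2\pi iq_a/n})$.
The vector $q$ matters only up to reordering and affine maps of $\Z_n$, and $K$ acts on its entries by affine maps.
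Allowed charges satisfy $\mu\cdot q\equiv0 \pmod n$.
By Lemma~\ref{lemdiag}, $q$ has three different entries if $n=3$ and four if $n\ge5$.
For $n\ge7$ the progression $q=(0,1,2,3)$ is impossible: it gives $|\mu\cdot q|\le6$, so all allowed charges would satisfy $\mu\cdot q=0$ exactly.

{\em $n=3$.}
Here $q=(1,2,0,0)$ and $K\le\langle(12),(34)\rangle$.
An element over $(34)$ would generate with $A$ a normal subgroup whose preimage is abelian and has four distinct characters.
This contradicts the maximality of $|A|$.
So $G$ is $\Z_3$, or $S_3$ acting as $\mathbf2+\mathbf1+\mathbf1$ or $\mathbf2+\mathbf1+\mathbf1'$.
All of these are conjugate into $M_1$.

{\em $n=5,7$.}
For $n=5$ we can take $q=(1,2,4,3)$.
For $n=7$ every four-element set is equivalent to a progression or to $q=(1,2,4,0)$.
The group $K$ is a cyclic group of multipliers, of order dividing $4$ or $3$ respectively.
If $K\ne1$ is generated by the image of $g$, then $g^{|K|}\in A$ commutes with $g$ and is therefore trivial.
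A rephasing then turns $g$ into a permutation matrix.
So $G$ lies in one fixed group $\Z_5\rtimes\Z_4$ or $\Z_7\rtimes\Z_3$.
By the same argument these are the subgroups of that shape in $M_4$ and $M_2$.

{\em $n=6$.}
The entries of $q$ take three values modulo $3$, so $q=(2,4,0,3)$ or $q=(1,2,0,3)$.

In the first case $K\le\langle(12)\rangle$.
An element $g$ over $(12)$ inverts $t$, so $g^2$ is $1$ or $t^3=R_4$.
The only charges with $\mu_4\ne0$ that can be allowed are $\beta_{34}$ and $\gamma_{4|12}$, and $g^2=R_4$ would exclude both.
So $G$ lies in the group $S_3\times\Z_2\le M_1$ that permutes three doublets and flips the fourth.

In the second case $K\le\langle(12)(34)\rangle$.
An element $g$ over $(12)(34)$ inverts $t$, and $g^2\ne t^3=\diag(-1,1,1,-1)$.
So $g^2=1$, and $g$ is a permutation matrix after rephasing.
Thus $G$ lies in one fixed group $D_6$.
It is the subgroup $\{(h,k):h\in S_3\}$ of $M_9$, whose elements of order six have eigenphases $\pm\pi/6$, $\pm\pi/2$.

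{\em $n=8$.}
If two entries of $q$ are even and two are odd, we may take $q$ to be one of
\[
(0,4,v,v+4)\,,\qquad(0,4,v,v+2)\,,\qquad(0,2,v,v+2)\,,\qquad v\text{ odd}.
\]
For the first, all allowed charges have $\mu_1+\mu_2=0$.
For the second, they have $\mu_3=\mu_4$.
The third is equivalent to a progression, after multiplying by $5$ if necessary.
So three entries have the same parity, and $q$ is equivalent to $(0,4,2,1)$.
An affine map preserving this set fixes $1$ and $2$ and is trivial.
Hence $G=M_{10}$.

\subsection{Maximality}

It remains to exclude the inclusions among the $M_j$ that their orders permit.
\begin{itemize}
\item Only $M_{10}$ has an element of order eight.
In $M_1$, $M_6$ and $M_7$, an element over a 4-cycle has scalar fourth power, and an element over an involution squares to a sign flip.
In $M_8$ every fourth power is scalar.
For the other groups the claim is clear from their structure.
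\item $M_9$ has an element of order six whose cube has spectrum $(1,1,-1,-1)$.
In $M_1$ and $M_6$ an element of order six lies over a 3-cycle, so its cube is some $R_a$.
\item $M_7$ contains an element over $(13)$ with spectrum $(1,1,-1,i)$.
No multiple of this spectrum is closed under complex conjugation.
But $M_1$ is represented by real matrices and $M_8$ by symplectic ones.
\item $M_1$ and $M_4$ fix a line in $S^2\C^4$, while $M_5$, $M_6$ and $M_8$ do not.
For $M_5$ we have $S^2\C^4=4+6$.
For $M_8$, each line fixed by $Q_8\times Q_8$ belongs to one plane and is moved by the exchange.
For $M_6$, a fixed line would be spanned by $\sum x_ae_a^2$ with all $x_a\neq0$.
After rephasing, $M_6$ would consist of signed permutations, and its double transpositions would make all $c_{ab}$ real.
This contradicts the flux $i$.
\end{itemize}
Each $M_j$ lies in a finite realizable group, which in turn is conjugate into some $M_k$.
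So all these groups coincide, and $M_j$ is realizable.
Proposition~\ref{propcrit} now completes the proof of Theorem~\ref{thm4}. \qed

As an application, the 4HDM has exactly five non-solvable finite realizable groups up to conjugation.
They are $M_2$, $M_4$, $M_5$ and the subgroups $A_5$ of the last two.
Indeed, for either $A_5$ we have $\su(4)=3+3'+4+5$, so $n(A_5)=5$, whereas $n(S_5)=4$.

\section{Finite symmetries in general NHDM}\label{secN}

\subsection{Upper bound on the order of finite groups}

\begin{theorem}\label{thmN}
Let $N\ge2$ and $N\ne3$.
Every admissible group of the NHDM satisfies
\begin{equation}
|G|\le 2^{N-1}N!\,.
\end{equation}
Equality holds if and only if $G$ is conjugate to the group of signed permutations of the doublets, and this group is realizable.
For $N=3$, the only admissible group that exceeds the bound is $\Sigma(36)$.
\end{theorem}

The statement for $N=3$ agrees with \cite{IV}.
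By Lemma~\ref{lemdiag},
\begin{equation}\label{first}
|G|\le 2^{r-1}\,|C|\,|G/B|\,,
\end{equation}
so the task is to bound $|C|$.

For a finite group $X$, let $a(X)$ and $s(X)$ be the products of the orders of its abelian and of its non-abelian composition factors.
Call a block {\em small} if $|C_i|\le T(d_i)$ and {\em large} otherwise, and put
\[
h_i=\begin{cases}|C_i| & \text{for a small block,}\\ a(C_i)\,s(C_i)^{1/2} & \text{for a large block.}\end{cases}
\]

\begin{lemma}\label{lemtie}
If $G$ is admissible, then $|C|\le\prod_i h_i$.
If some $C_j$ is solvable and $L_j=1$, the factor $h_j$ can be omitted.
\end{lemma}
\begin{proof}
Since $C$ is a subdirect product of the $C_i$, we have $a(C)\le\prod a(C_i)$.
If $L_j=1$, then $C$ is a subdirect product of the other $C_i$, and the factor $a(C_j)$ can be dropped.

Fix a chief series of $C$, and let $P/Q$ be a non-abelian factor.
A normal subgroup $J$ of $C$ either covers it, meaning $(J\cap P)Q=P$, or satisfies $J\cap P\le Q$.
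If $J$ and $J'$ both cover $P/Q$, then so does $J\cap J'$.
Indeed, $J\cap J'$ contains $[J\cap P,J'\cap P]$, and $P/Q$ is perfect.

Let $J_i$ be the kernel of $C\to C_i$, and say that block $i$ {\em sees} $P/Q$ if $J_i$ does not cover it.
Then $s(C_i)$ is the product of the orders of the factors seen by block $i$.
Every factor is seen by some block, because $\bigcap J_i=1$.
A factor seen only by block $i$ is covered by $\bigcap_{j\neq i}J_j=L_i$, so $L_i$ is not solvable.
But for a large block, either $H_i=\Sigma(36)$ or $L_i$ is abelian by Theorem~\ref{thmlocal}.
Every non-abelian factor is therefore seen by a small block or by at least two large ones.
Hence
\[
s(C)\le\prod_{\rm small}s(C_i)\ \prod_{\rm large}s(C_i)^{1/2}\,,
\]
and both claims follow.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thmN}]
If $r=1$, Theorem~\ref{thmlocal} gives $|G|<T(N)$ or $G=\Sigma(36)$.
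Let $r\ge2$.
We show that $|G|\le T(N)$, with equality only for monomial $G$.

Call a block {\em critical} if $h_i>T(d_i)$.
Suppose first that there is none.
Then (\ref{first}) and Lemma~\ref{lemtie} give
\[
|G|\le2^{N-1}\,|G/B|\prod_i d_i!\le T(N)\,.
\]
Here $|G/B|\prod d_i!$ is the order of a subgroup of $S_N$ preserving a partition into $r\ge2$ parts.
So equality requires $r=N$.

Now suppose there are critical blocks.
Since $C_i$ is normal in $H_i$, we have $h_i\le a(H_i)s(H_i)^{1/2}$ for a large block.
By Table~\ref{tabprim}, critical blocks occur only for $d_i=2,3,4$, with the following upper bounds on $h_i$:
\[
\begin{array}{l|ccc}
 & d=2 & d=3 & d=4\\\hline
C_i\text{ solvable} & 24 & 216 & 1152\\
C_i\text{ non-solvable} & \sqrt{60} & \text{not critical} & 32\sqrt{360}
\end{array}
\]
Let there be $m_d$ critical blocks of dimension $d$, and suppose that $h_i\le2^{d-1}u_d$ for each of them.
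Put $p=2m_2+3m_3+4m_4$ and $\ell=N-p$.
The group $G$ permutes the critical blocks among themselves.
Treating the other blocks as above, we obtain
\begin{equation}\label{ratio}
\frac{|G|}{T(N)}\le\frac{\ell!\,p!}{N!}\,F\,,\qquad F=\frac1{p!}\prod_{d=2}^4m_d!\,u_d^{m_d}\,.
\end{equation}
The prefactor is $1$ if $\ell=0$ and at most $1/(p+1)$ otherwise.

We evaluate $F$ by adding the critical blocks one at a time, starting with those of dimension two.
Adding a block of dimension $d$ multiplies $F$ by $(m_d+1)u_d/[(p+1)\cdots(p+d)]$.
For $d=2$ this factor is $u_2/(4m_2+2)$.
Once some block is present we have $p\ge\max(2,dm_d)$, so the factor is at most $u_3/60$ for $d=3$ and at most $u_4/360$ for $d=4$.

{\em (a) Some critical block has $C_j$ solvable and $L_j=1$.}
Take $(u_2,u_3,u_4)=(12,54,144)$.
Blocks of dimension two alone give $F=6,\ 12,\ 14.4$, and smaller values after that.
A single block of dimension three or four gives $9$ or $6$, and further blocks of these dimensions decrease $F$.
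So $F\le14.4$.
In (\ref{ratio}), block $j$ was counted with the factor $2^{d_j-1}u_{d_j}\ge24$, which Lemma~\ref{lemtie} allows us to omit.
Thus $|G|\le0.6\,T(N)$.

{\em (b) There is no such block.}
Consider a critical block with solvable $C_i$, so that $L_i\neq1$.
If $H_i$ is in Table~\ref{tabprim}, then $C_i$ centralizes the non-trivial normal subgroup $L_i$ of $H_i$.
By Lemma~\ref{lemnormal} the block would be small.
So $H_i=\Sigma(36)$, and we may take $(u_2,u_3,u_4)=(\sqrt{15},\,9,\,24\sqrt{10})$.

Blocks of dimension two alone now give $F=\sqrt{15}/2$, then $5/4$, and then values below $1/2$.
A single block of dimension three or four gives $3/2$ or $\sqrt{10}$.
Each further block of these dimensions multiplies $F$ by less than $1/4$.
So $F<1$, except for a single critical block or two critical blocks of dimension two.
In these exceptions $F<p+1$.
The right-hand side of (\ref{ratio}) is therefore below one unless $\ell=0$ and the blocks are of type $(2,2)$.
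Then $N=4$, and in Section~\ref{sec4} we found $|G|\le48$ for this type.
\end{proof}

\subsection{The extremal group}

Suppose $|G|=T(N)$ and $N\neq 3$, and let $G\le G_V$ with $G_V$ finite.
By the proof above, $G$ is monomial, $|A|=2^{N-1}$ and $G/A=S_N$.
The set of charges of $V$ is then invariant under all permutations.

If it contains a charge of type $\alpha$ or $\gamma$, then $A=1$, because two charges $\gamma$ differ by a charge $\alpha$ when $N\ge4$.
If it contains a charge $\delta$, then $A$ is a proper subgroup of the sign flips, because $\delta_{12|34}-\delta_{13|24}=\beta_{23}$ and no single flip is a symmetry.
So only the charges $\beta_{ab}$ occur, and all of them do.

Thus $G$ preserves some $U_c$ in which all off-diagonal $c_{ab}$ have the same non-zero modulus.
All oriented triangles have the same flux, which is therefore real.
After changing the sign of $c$ if necessary and rephasing, all $c_{ab}$ are positive.
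Then $G$ consists of signed permutations, and by its order it contains all of them.

Conversely, the signed permutations are realizable by Lemma~\ref{lemmon}.
This completes the proof of Theorem~\ref{thmN}. \qed

The potential with this symmetry is
\begin{equation}
V=-m^2\,\tr\rho+\lambda_0(\tr\rho)^2+\lambda_1\sum_a\rho_{aa}^2+\lambda_2\sum_{a\neq b}|\rho_{ab}|^2+\lambda_3\sum_{a\ne b}\rho_{ab}^2\,.
\end{equation}
Its coefficients are real, so it is also $CP$-invariant.
Unitary symmetries have index at most two among all symmetries.
When generalized $CP$ transformations are counted, the exact bound for $N\ne3$ is therefore $2^NN!$.

\section{Conclusions}\label{secconcl}

We have determined which finite groups can be imposed on the 4HDM potential without producing a continuous symmetry: they are the subgroups of ten maximal groups.
For every $N$ we have found the largest finite symmetry group, which is the group of signed permutations except when $N=3$.
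The four-doublet result relies only on Blichfeldt's classical lists and on small character tables.
The result for general $N$ relies, through \cite{Collins,HM}, on the classification of finite simple groups.

We have not tabulated the non-maximal realizable groups of the 4HDM.
Theorem~\ref{thm4} reduces this to evaluating $n(G)$ on the subgroups of ten groups of order at most $192$.
The list of 4HDM groups containing antiunitary transformations, the vacua of the new models, and their Yukawa sectors are not addressed here.

\appendix

\section{Large primitive subgroups of $PSU(d)$}

\begin{table}[ht]
\centering\small
\begin{tabular}{crp{6.9cm}ll}
$d$ & $T(d)$ & $H$ & $\Gamma$ & $\su(d)$\\\hline
2 & 4 & $A_4$, $S_4$, $A_5$ & $SU(2)$ & $3$\\
3 & 24 & $A_5$ & $SO(3)$ & $3+5$\\
 & & $\Z_3^2.Q_8$, $\Z_3^2.SL(2,3)$, $PSL(2,7)$, $A_6$ & $SU(3)$ & $8$\\
4 & 192 & twelve tensor groups & $SU(2)\otimes1$ & \\
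 & & $A_6$, $S_6$, $\Z_2^4.(\Z_5\rtimes\Z_4)$, $\Z_2^4.A_5$, $\Z_2^4.S_5$ & $Sp(4)$ & $5+10$\\
 & & $A_7$, $PSU(4,2)$, $\Z_2^4.A_5'$, $\Z_2^4.S_5'$, $\Z_2^4.A_6$, $\Z_2^4.S_6$ & $SU(4)$ & $15$\\
5 & 1920 & $\Z_5^2.SL(2,5)$, $PSU(4,2)$ & $SU(5)$ & $24$\\
6 & 23040 & $PSU(4,2)$, $PSU(4,2).2$ & $SO(6)$ & $15+20$\\
 & & $J_2$ & $Sp(6)$ & $14+21$\\
 & & $PSL(3,4).2$, $PSU(4,3)$, $PSU(4,3).2$ & $SU(6)$ & $35$\\
7 & 322560 & $Sp(6,2)$ & $SO(7)$ & $21+27$\\
8 & 5160960 & $O_8^+(2)$, $O_8^+(2).2$ & $SO(8)$ & $28+35$\\
 & & $\Z_2^6.Sp(6,2)$ & $SU(8)$ & $63$
\end{tabular}
\caption{Primitive groups that force a continuous symmetry $\Gamma$.
The last column gives the real irreducible summands of $\su(d)$, which are the same for $H$ and for $\Gamma$.
Primes mark the transitive copies of $A_5$ and $S_5$ in $S_6$.}\label{tabprim}
\end{table}

The {\em tensor groups} in Table~\ref{tabprim} are the primitive groups that contain $A_4\times A_4$ and lie in $(SO(3)\times SO(3))\rtimes\Z_2$.
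The largest solvable one has order $1152$, and the largest of all is $A_5\wr\Z_2$.

\begin{lemma}\label{lemlist}
Every finite primitive $H\subset PSU(d)$ with $d\ge2$ and $|H|\ge T(d)$ is $\Sigma(36)$ or appears in Table~\ref{tabprim}.
For $d\le 3$ there are no other primitive groups.
For $d=4$ the other primitive groups are $M_2,\dots,M_5$, the subgroups $A_5$ of $M_4$ and $M_5$, and the subgroup $\Z_2^4\rtimes\Z_5$ of $M_3$.
\end{lemma}
\begin{proof}
For $d\le4$ this is Blichfeldt's classification \cite{Blichfeldt}; the thirty groups with $d=4$ are displayed in \cite[Appendix A]{CS}.
For $d=5,6,7$ it is read off from the lists of Brauer, Lindsey and Wales, collected in \cite[\S8.5]{Feit}.
For $d\ge9$, Collins \cite[Theorem A]{Collins} proves $|H|\le(d+1)!$, except that the bound is $4199040$ for $d=9$ and $448345497600$ for $d=12$.
All these numbers are below $T(d)$.

For $d=8$ the standard reduction (see \cite[\S2]{GT}) leaves three possibilities.
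First, $H$ may preserve a tensor decomposition $2\times4$ or permute the factors of $2\times2\times2$.
Then $|H|\le60\cdot25920$ or $|H|\le6\cdot60^3$, and both are below $T(8)$.
Second, $H$ may be $\Z_2^6.X$ with $X\le Sp(6,2)$.
Proper subgroups of $Sp(6,2)$ have index at least $28$, so only the full group is large enough.
Third, $H$ may be almost simple with irreducible socle.
By \cite{HM} the socle is $A_6$, $A_8$, $A_9$, $PSL(2,q)$ with $q=7,8,17$, $PSL(3,4)$, $Sp(6,2)$ or $O_8^+(2)$.
Only the last has an automorphism group of order at least $T(8)$.
\end{proof}

For the almost simple groups, the last column of Table~\ref{tabprim} follows from the character tables \cite{Atlas}; see also \cite{GT,BNRT}.
For a group $\Z_p^{2k}.X$, the non-identity Pauli operators form a basis of the complexified $\su(d)$ on which $\Z_p^{2k}$ acts by distinct characters.
The summands then correspond to the orbits of $X$.
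For $d=4$ these are its orbits on the $15$ pairs out of six points.

\begin{lemma}\label{lemnormal}
Let $H$ be in Table~\ref{tabprim}, and let $L\neq1$ be normal in $H$.
If $H$ is a tensor group, then $L$ contains the Klein group $\Z_2^2$ of one factor $A_4$.
Otherwise $L$ contains the unique minimal normal subgroup of $H$, which is irreducible.
For $d\le4$, a solvable subgroup of $H$ centralizing $L$ has order at most $T(d)$.
\end{lemma}
\begin{proof}
Each group outside the tensor row is almost simple with irreducible socle, or has a self-centralizing irreducible minimal normal subgroup $\Z_p^{2k}$.
In the latter case $p^{2k}=d^2\le T(d)$.

In a tensor group, commutators with $A_4\times A_4$ show that $L$ meets one factor $SO(3)$ non-trivially.
The intersection is normal in $A_4$, $S_4$ or $A_5$, so it contains $\Z_2^2$.
The centralizer of this $\Z_2^2$ lies in $\Z_2^2\times S_4$ or in $\Z_2^2\times A_5$, whose solvable subgroups have order at most $96$.
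\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
Write $W=W_i$ and $H=H_i$, and suppose $[L_i,C_i]\neq1$.
Let $\hat L$ be the group of elements of $\hat B$ that are scalar on all other blocks, and put $X=[\hat L,\hat B]$.
Then $X$ acts as the identity on $W^\perp$.
On $W$ it is a non-scalar normal subgroup of $\hat H$.

Let $V$ be any $G$-invariant potential.
Split its coefficient tensors according to the numbers $(j,k)$ of upper and lower indices that belong to $W$.
The part of type $(2,2)$ is an $H$-invariant quartic term on $W$.
Since $X$ is trivial on $W^\perp$, every other part is a sum of products of an $X$-invariant tensor on $W$ with a tensor on $W^\perp$.
Up to conjugation, these tensors on $W$ are constants or have type $(1,0)$, $(1,1)$, $(2,0)$ or $(2,1)$.
We show that the group $\Gamma$ of Table~\ref{tabprim} preserves all of them.
Then $\Gamma\oplus1$ is a continuous symmetry of $V$, and $G$ is not admissible.

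{\em Tensor groups.}
By Lemma~\ref{lemnormal} and commutation with $SL(2,3)\otimes1$, we may assume that $X\supseteq Q_8\otimes1$.
This group contains $-1$, so it has no invariants of odd degree.
In degree two it has the same invariants as $SU(2)\otimes1$.
In type $(2,2)$, the group $SL(2,3)\otimes1\subset\hat H$ has the same invariants as $SU(2)\otimes1$, since $\mathbf2\otimes\mathbf2=\mathbf1+\mathbf3$ for both.

{\em The other groups.}
The summands of $\su(d)$ in the table are non-trivial and pairwise inequivalent.
An $H$-invariant quadratic form is therefore a multiple of the trace form on each of them and has no cross terms.
So it is $\Gamma$-invariant, which settles type $(2,2)$.

By Lemma~\ref{lemnormal}, $X$ is irreducible.
It has no invariants of type $(1,0)$, and in type $(1,1)$ it has only the identity.
In type $(2,0)$ its invariants span at most a line in $W\otimes W$.
This line is preserved by $\hat H$ and by the exchange of factors, so the projector onto it is an $H$-invariant quartic term.
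Hence $\Gamma$ preserves the line, and it acts trivially on it because $\Gamma$ is connected and semisimple.

There are no invariants of type $(2,1)$ if $X$ contains a non-trivial scalar.
Now $X$ contains the derived group of the preimage of the minimal normal subgroup of $H$.
This derived group contains a non-trivial scalar except in five cases, where it is simple and $W\otimes W$ decomposes as follows \cite{Atlas}:
\[
\begin{array}{c|ccccc}
 & A_5 & PSL(2,7) & PSU(4,2) & PSU(4,2) & Sp(6,2)\\\hline
W & 3 & 3 & 5 & 6 & 7\\
W\otimes W & 1+3+5 & \bar3+6 & 10+15 & 1+15+20 & 1+21+27
\end{array}
\]
Only for $A_5$ does $W$ occur in $W\otimes W$.
There the invariant is the vector product, which $\Gamma=SO(3)$ preserves.
\end{proof}

\end{document}
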